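\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kbar}{\overline{k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{On the Subspace Theorem for points of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a version of the Subspace Theorem for points of degree at most $\delta$ and divisors in $m$-subgeneral position on a variety of dimension $n$, with constant $\delta(2m-n+1)+2n\sqrt{\delta}$. For lines in the plane we obtain the optimal constant $3\delta$, conjectured by Levin, for all $\delta\leq 12$, and we come within $\frac14\sqrt{\delta}$ of it in every degree.
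\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field and $S$ a finite set of its places. We write $h$ for the absolute logarithmic height and $m_{D,S}$ for the proximity function of a divisor $D$ (see Section \ref{sback}). Roth's theorem bounds $m_{D,S}$ by $(2+\epsilon)h$ at the rational points of the line. Wirsing \cite{Wir} showed that for points of degree $\delta$ the constant is simply multiplied by $\delta$. In the form recalled in \cite[\S 6]{Lev}, his result is the following.

\begin{theorem}[Wirsing]\label{tWir}
Let $D$ be a reduced effective divisor on $\PP^1$ and let $\epsilon>0$. Then $m_{D,S}(P)<(2\delta+\epsilon)h(P)$ for all but finitely many $P\in\PP^1(\kbar)$ with $[k(P):k]\leq\delta$.
\end{theorem}

In higher dimension the role of Roth's theorem is played by the theorem of Schmidt \cite{Sch} and Schlickewei \cite{Schl}.

\begin{theorem}[The Subspace Theorem]\label{tSch}
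For $v\in S$, let $l_{v,1},\ldots,l_{v,d}$ be independent linear forms over $k$ in $d\geq 2$ variables. Let $\epsilon>0$. Then all $\xi\in\PP^{d-1}(k)$ outside a finite union of hyperplanes satisfy
\[
\sum_{v\in S}\sum_{i=1}^d\log\frac{\|\xi\|_v}{|l_{v,i}(\xi)|_v}\leq(d+\epsilon)h(\xi).
\]
\end{theorem}

After partial results of Ru and J.~T.-Y.~Wang \cite{RW1}, Levin \cite{Lev} extended this theorem to points of degree at most $\delta$. For hypersurfaces in general position in dimension $n$, which he allows to depend on $v$, his constant is $(\delta n)^2(\delta n-1)/(2\delta n-3)$. For quadratic points and fixed lines in the plane it is $8$, or $15/2$ if finitely many lines are excluded.

Levin passes to rational points on a symmetric power, where the divisors are only in subgeneral position. Bounds in that setting were subsequently improved by Quang \cite{Qua} and by Heier and Levin \cite{HL}. Recently Ru and Z.~Wang \cite{RW2} reached Nochka's constant $2m-n+1$ for rational points and fixed divisors in $m$-subgeneral position in dimension $n$. Combined with \cite[Th.~4.1]{Lev}, their theorem gives the constant
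\begin{equation}\label{known}
2\delta m-n+1
\end{equation}
for points of degree at most $\delta$ outside a proper closed subset. It also gives $2\delta m$ with finitely many exceptions off the divisors, a bound stated for hyperplanes in \cite{Zhao}.

Nochka's constant is sharp, so no general theorem on subgeneral position can improve \eqref{known} by this route. Wirsing's theorem suggests, however, that the constant for rational points should just be multiplied by $\delta$. We prove this up to a term of lower order.

\begin{theorem}\label{tgen}
Let $X$ be a projective variety of dimension $n$ over $k$ and $A$ an ample Cartier divisor on $X$. Let $D_1,\ldots,D_q$ be effective Cartier divisors on $X$, defined over $k$ and in $m$-subgeneral position, with $D_i\equiv d_iA$ for positive integers $d_i$. Let $\delta\geq2$ and $\epsilon>0$. Then there is a proper Zariski-closed subset $Z\subset X$ such that
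\[
\sum_{i=1}^q\frac{m_{D_i,S}(P)}{d_i}<\left(\delta(2m-n+1)+2n\sqrt{\delta}+\epsilon\right)h_A(P)
\]
for all $P\in X(\kbar)\setminus Z$ with $[k(P):k]\leq\delta$.
\end{theorem}

In general position this lowers the coefficient of $\delta$ from $2n$ to $n+1$. The constant is smaller than \eqref{known} whenever $(n-1)(\delta-1)>2n\sqrt\delta$, and in particular for all $n\geq2$ and $\delta\geq18$. If $\delta\geq4$ and $1\leq l\leq n$, repeated application to the components of $Z$ gives the constant $\delta(2m-l+1)+2l\sqrt\delta$ outside the divisors and a closed set of dimension less than $l$.

For lines in the plane, \eqref{known} equals $4\delta-1$, and Levin conjectured \cite[Conj.~7.5]{Lev} that $3\delta$ is valid outside finitely many lines. Here we can be much more precise. Put
\[
c(\delta)=\begin{cases}3\delta&\text{if }\delta\leq12,\\[2pt] 3\delta+\frac14\sqrt\delta-\frac12&\text{if }\delta\geq13.\end{cases}
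\]

\begin{theorem}\label{tplane}
Let $L_1,\ldots,L_q\subset\PP^2$ be lines over $k$ in general position. Let $\delta\geq1$ and $\epsilon>0$. Let $Z$ be the union of the $L_i$ and of the finitely many lines containing more than $\delta$ of the points $L_i\cap L_j$. Then
\[
\sum_{i=1}^qm_{L_i,S}(P)<(c(\delta)+\epsilon)h(P)
\]
for all but finitely many $P\in\PP^2(\kbar)\setminus Z$ with $[k(P):k]\leq\delta$.
\end{theorem}

In no degree is a constant below $3\delta$ possible (Example \ref{exsharp}). Thus Theorem \ref{tplane} proves Levin's conjecture, and is sharp, for $\delta\leq12$. For $\delta\geq13$ it is asymptotically sharp but falls short of the conjecture by $\frac14\sqrt\delta-\frac12$.

The proofs combine two inequalities. The first concerns the symmetric power, where the divisors are in $N$-subgeneral position with $N=\delta m$. It says that if only $s$ divisors are counted at each place, then the constant $2N$ drops to $N+s$. Counting $m-n+1$ divisors for each conjugate of $P$ gives the main term. What remains measures the proximity of the conjugates to subvarieties of codimension at least two. The second inequality, obtained on $X$ itself from a determinant, shows that this is $O(\sqrt\delta)$.

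Section \ref{sback} collects the background, and Section \ref{sred} turns a dense set of points into a family of valuations. The two inequalities are proved in Sections \ref{sNoc} and \ref{sWir}, the latter ending with Theorem \ref{tgen}. Section \ref{splane} treats the plane, and Section \ref{scon} discusses what is left open.

\section{Background Material}\label{sback}

Varieties are geometrically irreducible, and $\equiv$ denotes numerical equivalence. Divisors $D_1,\ldots,D_q$ are in $m$-subgeneral position if $q>m$ and no $m+1$ of them have a common point. If they are ample, any $j\leq m$ of them then meet in dimension at most $m-j$.

We normalize the absolute values of $k$ so that $h(\xi)=\sum_v\log\|\xi\|_v$ for $\xi\in\PP^{d-1}(k)$, where $\|\xi\|_v=\max_i|\xi_i|_v$, and we extend each of them to $\kbar$. Let $P$ be a point of projective space of degree $\delta$ over $k$. Choose coordinates for $P$ in $k(P)$ and let $P^{(1)},\ldots,P^{(\delta)}$ be the conjugate vectors. If $D$ is defined by a form $f$ of degree $u$ over $k$, then
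\[
h(P)=\frac1\delta\sum_{v}\sum_{j=1}^\delta\log\|P^{(j)}\|_v,\qquad
m_{D,S}(P)=\frac1\delta\sum_{v\in S}\sum_{j=1}^\delta\log\frac{\|P^{(j)}\|_v^u}{|f(P^{(j)})|_v}.
\]
For general divisors, and the formal properties of these functions, see \cite[\S 2]{Lev}.

A \emph{valuation} on a finite-dimensional $k$-vector space $U$ is a map $w:U\to\RR\cup\{\infty\}$, infinite exactly at $0$ and invariant under $k^*$, with $w(f+g)\geq\min(w(f),w(g))$. A basis $(f_i)$ is \emph{adapted} to $w$ if $w(\sum\lambda_if_i)=\min_{\lambda_i\neq0}w(f_i)$. Every adapted basis of a subspace extends to one of $U$. The values of an adapted basis are the \emph{weights} of $w$. When both lists are arranged in increasing order, the values of any basis are at most the corresponding weights.

In a tensor product $w\otimes w'$, the elements of value at least $t$ are spanned by the $f\otimes f'$ with $w(f)+w'(f')\geq t$. Products of adapted bases are adapted. Hence tensor products commute with restriction to subspaces, and every alternating tensor $F\in U^{\otimes b}$ satisfies
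\begin{equation}\label{alt}
w^{\otimes b}(F)\geq\Sigma(w,b),
\end{equation}
where $\Sigma(w,b)$ is the sum of the $\lfloor b\rfloor$ smallest weights of $w$.

Given valuations $w_v$ on $U\neq0$ for $v\in S$, the \emph{slope} $\mu(U)$ is the sum over $v$ of the mean weight of $w_v$. We need the tensor product theorem of Faltings and W\"ustholz \cite{FW}; see \cite{Eve} for a treatment in the language of valuations.

\begin{theorem}[Faltings--W\"ustholz]\label{tFW}
If every nonzero subspace of $U$ has slope at most $\mu$, then every nonzero subspace of $U^{\otimes H}$ has slope at most $H\mu$. In particular, $\sum_{v\in S}w_v^{\otimes H}(G)\leq H\mu$ for all nonzero $G\in U^{\otimes H}$.
\end{theorem}

For a vector $c$ with nonnegative entries, $|c|$ is the sum of its entries and $c_J$ is its restriction to a set of indices $J$. The indicator vector of $J$ is $\one_J$.

\section{Reduction to a problem about valuations}\label{sred}

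In Theorem \ref{tgen} we may suppose that $X\subset\PP^{q-1}$ and that $D_i$ is cut out by the coordinate $x_i$. Indeed, after taking multiples, $D_i\equiv A$ for all $i$. As in \cite[\S 3]{Lev}, Matsusaka's theorem gives an integer $b_0$ such that $bA-(b-b_0)D_i$ is very ample for every $b>b_0$. If $E_i$ is a general member of this system, the divisors $(b-b_0)D_i+E_i$ are linearly equivalent to $bA$ and still in $m$-subgeneral position. Passing to them costs a factor $b/(b-b_0)$, which tends to $1$. Their defining sections give a finite morphism to $\PP^{q-1}$, and we replace $X$ by its image. Bounded errors are absorbed into $Z$ by Northcott's theorem. For Theorem \ref{tplane}, which is trivial if $q\leq 2$, we embed $X=\PP^2$ by the linear forms defining the $L_i$.

Let $R=\bigoplus R_u$ be the homogeneous coordinate ring of $X$ over $k$. Any Zariski-dense set of algebraic points of bounded degree contains a \emph{generic} sequence, that is, one with only finitely many terms in each proper closed subset. From now on $P$ runs through such a sequence, with all terms of the same degree $\delta\geq1$. Note that $h(P)\to\infty$.

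Since $R$ is countable, we may pass to a subsequence for which the limits
\[
w_{v,j}(f)=\lim\frac{1}{\delta h(P)}\log\frac{\|P^{(j)}\|_v^u}{|f(P^{(j)})|_v}\qquad(v\in S,\ 1\leq j\leq\delta)
\]
exist for all nonzero $f\in R_u$ and all $u$. They are nonnegative, and their sum over $v$ and $j$ is at most $u$ by the product formula. Each $w_{v,j}$ is a valuation on each $R_u$ and is additive on products. Put
\[
a_{v,j}=(w_{v,j}(x_i))_{1\leq i\leq q},\qquad c_v=\sum_{j=1}^\delta a_{v,j},\qquad M=\sum_{v\in S}|c_v|.
\]
By subgeneral position, $a_{v,j}$ has at most $m$ nonzero entries. We have
\begin{equation}\label{liou}
\sum_{v\in S}c_{v,i}\leq1\quad(1\leq i\leq q),\qquad M=\lim\frac{\sum_im_{D_i,S}(P)}{h(P)}.
\end{equation}
Our task is to bound $M$. Set $N=\delta m$. Since $M\leq q$, we may assume that $q>N$.

Write $\bP=(P^{(1)},\ldots,P^{(\delta)})$ and $\|\bP\|_v=\prod_j\|P^{(j)}\|_v$. A symmetric tensor $g\in R_u^{\otimes\delta}$ has a value $g(\bP)\in k$. Passing to a further subsequence, we may assume that each such $g$ vanishes either at almost all terms or at only finitely many. Let $W_u$ be the space of symmetric tensors modulo those of the first kind. Then $W=\bigoplus W_u$ is an integral domain. We may also assume that the limits
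\[
w_v(g)=\lim\frac{1}{\delta h(P)}\log\frac{\|\bP\|_v^u}{|g(\bP)|_v}\qquad(v\in S,\ 0\neq g\in W_u)
\]
exist. They define valuations on $W_u$.

\begin{lemma}\label{lslope}
Every nonzero subspace $U\subset W_u$ satisfies $\mu(U)\leq u$.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_d$ represent a basis of $U$ and put $\xi=(g_i(\bP))_i\in k^d$. A proper subspace of $k^d$ contains $\xi$ for only finitely many terms. For all places $v$ we have $\log\|\xi\|_v\leq u\log\|\bP\|_v+C_v$, with $C_v=0$ for almost all $v$. Theorem \ref{tSch}, applied to bases adapted to the $w_v$, gives
\[
d\sum_{v\in S}\log\frac{\|\xi\|_v}{\|\bP\|_v^u}+(d\mu(U)+o(1))\,\delta h(P)\leq(d+\epsilon)h(\xi).
\]
(For $d=1$ this is immediate.) Both $h(\xi)$ and $h(\xi)-\sum_{v\in S}\log(\|\xi\|_v/\|\bP\|_v^u)$ are at most $u\delta h(P)+O(1)$. Hence $d\mu(U)\leq(d+\epsilon)u$ for every $\epsilon>0$.
\end{proof}

The elements $y_i=x_i^{\otimes\delta}$ of $W_1$ are nonzero and satisfy $w_v(y_i)=c_{v,i}$. No $N+1$ of them have a common zero on $X^\delta$, so they define a finite morphism $\psi:X^\delta\to\PP^{q-1}$. The subring of $W$ that they generate is the coordinate ring $k[V]$ of the closure $V$ of a tail of the sequence $\psi(\bP)$. Thus no $N+1$ coordinates vanish at a point of $V$. As $\psi^{-1}(V)$ projects onto $X$, the dimension $r=\dim V$ satisfies $n\leq r\leq\delta n$.

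\section{A Nochka-type inequality}\label{sNoc}

For $t\geq0$, let $\nu_v(t)$ be the number of entries of $c_v$ that exceed $t$. Put
\[
T=\sum_{v\in S}\max_ic_{v,i},\qquad\int\varphi=\sum_{v\in S}\int_0^{\max_ic_{v,i}}\varphi_v(t)\,dt,
\]
so that $\int1=T$ and $\int\nu=M$. The aim of this section is the following.

\begin{proposition}\label{pNoc}
We have $T\leq r+1$. Moreover, for every real $s>0$ there is an integer $0\leq p\leq N$ such that
\begin{equation}\label{noc}
\int\min(\nu,p+s)\leq N+s
\end{equation}
and, unless $p=N$,
\begin{equation}\label{dim}
(r+1)(p+s)<(p+1)(N+s).
\end{equation}
\end{proposition}

We use Hilbert weights, as Evertse and Ferretti \cite{EF} do. The idea of extracting Nochka weights from their convexity and their increments appears in the work of Ru and Z.~Wang, and the increment bound in Lemma \ref{lHil} is a special case of \cite[Lemma 2.1]{RW2}. The new feature is the free parameter $s$.

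Let $B>0$ and let $E$ be a finite set with more than $N$ elements. An \emph{$(N,B)$-function} on $E$ is a map $\sigma:\RR_{\geq0}^E\to\RR_{\geq0}$ that is subadditive, positively homogeneous and nondecreasing in each variable, and satisfies
\begin{equation}\label{incr}
\sigma(c+t\one_I)\geq\sigma(c)+Bt\qquad\text{whenever }t\geq0,\ \supp c\subset I,\ |I|>N.
\end{equation}
The first three properties imply that $\sigma$ is Lipschitz.

\begin{lemma}\label{lHil}
There is an $(N,1)$-function $\sigma$ on $\{1,\ldots,q\}$ such that $\sum_{v\in S}\sigma(c_v)\leq1$ and $\sigma(\one_{\{i\}})=1/(r+1)$ for every $i$.
\end{lemma}

\begin{proof}
Let $H_V(u)=\dim k[V]_u$ and
\[
\sigma_u(c)=\frac{1}{uH_V(u)}\max_{\mathcal B}\sum_{y^\alpha\in\mathcal B}\langle\alpha,c\rangle,
\]
where $\mathcal B$ runs over the monomial bases of $k[V]_u$. These functions are subadditive, homogeneous, nondecreasing and $1$-Lipschitz for the maximum norm. Let $\sigma$ be the pointwise limit of a subsequence.

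Since $w_v(y^\alpha)=\langle\alpha,c_v\rangle$, Lemma \ref{lslope} gives $\sum_v\sigma_u(c_v)\leq1$. For $c=\one_{\{i\}}$ the maximum is
\[
\sum_{b=1}^u\dim y_i^bk[V]_{u-b}=\sum_{b=1}^uH_V(u-b)\sim\frac{uH_V(u)}{r+1}.
\]

It remains to check \eqref{incr}. If $|I|>N$, the Nullstellensatz gives $u_0$ such that $k[V]_{u_0}$ lies in the ideal $(y_i:i\in I)$. Call a monomial good if its degree in the variables outside $I$ is less than $u_0$. By repeated substitution, each monomial is a combination of good monomials with no smaller exponent of any $y_i$, $i\in I$. If $\supp c\subset I$, the exchange property of bases then shows that the maximum defining $\sigma_u(c)$ is attained on good monomials. Therefore $\sigma_u(c+t\one_I)\geq\sigma_u(c)+(1-u_0/u)t$.
\end{proof}

In the next lemma $N$ is any nonnegative integer.

\begin{lemma}\label{lconv}
Let $\sigma$ be an $(N,B)$-function on $E$ and let $s>0$. Then there are a subset $J\subset E$ with $p=N-|J|\geq0$, positive numbers $\tau$ and $\omega_i$ $(i\in J)$, and a $(p,p+s)$-function $\sigma'\leq\tau\sigma$ on $E\setminus J$ such that:
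\begin{enumerate}
\item[(a)] $\tau B+\sum_{i\in J}\omega_i=N+s$;
\item[(b)] $\sigma'(c)\geq|c|$ whenever $|\supp c|\leq p$;
\item[(c)] $\tau\sigma(c)+\sum_{i\in J}\omega_ic_i\geq|c_J|+\sigma'(c_{E\setminus J})$ for all $c\in\RR_{\geq0}^E$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $N$. Rescale $\sigma$ so that $B=N+s$. If $\sigma(c)\geq|c|$ whenever $|\supp c|\leq N$, as is the case for $N=0$, take $J=\emptyset$, $\tau=1$ and $\sigma'=\sigma$.

Otherwise, let $b$ minimize $\sigma(c)/|c|$ among the nonzero vectors with $|\supp c|\leq N$. Let $\kappa<1$ be the minimum and $J_1=\supp b$. On $E\setminus J_1$ define
\[
\sigma_1(c)=\inf\left\{\sigma(c+d)-\kappa|d|\ :\ d\in\RR_{\geq0}^{J_1}\right\}.
\]
This function is subadditive, homogeneous and nondecreasing. It is at most $\sigma$, and it is nonnegative because $\sigma(c+d)\geq\sigma(d)\geq\kappa|d|$.

Adding a positive multiple of $b$ to $d$ does not increase $\sigma(c+d)-\kappa|d|$. So for any given $t$ the infimum may be restricted to $d\geq t\one_{J_1}$. Applying \eqref{incr} to sets of the form $I\cup J_1$, we see that $\sigma_1$ is an $(N_1,B_1)$-function, where
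\[
N_1=N-|J_1|,\qquad B_1=B-\kappa|J_1|>N_1+s.
\]
The induction hypothesis for $\sigma_1$ provides $J_2$, $\tau$, $(\omega_i)_{i\in J_2}$ and $\sigma'$. By (a) we have $\tau B_1\leq N_1+s$, so $\tau<1$. Put $J=J_1\cup J_2$ and $\omega_i=1-\tau\kappa>0$ for $i\in J_1$. Then (a) and (b) hold, and (c) follows from $\sigma(c)\geq\kappa|c_{J_1}|+\sigma_1(c_{E\setminus J_1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pNoc}]
Let $\sigma$ be as in Lemma \ref{lHil}. By monotonicity $\sigma(c_v)\geq\max_ic_{v,i}/(r+1)$, whence $T\leq r+1$.

Apply Lemma \ref{lconv} to $\sigma$ with $E=\{1,\ldots,q\}$. From (a), (c) and \eqref{liou},
\[
\sum_{v\in S}\left(|(c_v)_J|+\sigma'((c_v)_{E\setminus J})\right)\leq\tau+\sum_{i\in J}\omega_i=N+s.
\]
Every vector $c$ on $E\setminus J$ satisfies
\[
\sigma'(c)\geq\int_0^\infty\min\left(\#\{i:c_i>t\},\,p+s\right)dt.
\]
For $|\supp c|\leq p$ this is (b). For larger support $I$ it follows by induction, on subtracting $(\min_{i\in I}c_i)\one_I$ and using \eqref{incr}. These two inequalities give \eqref{noc}.

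If $p<N$, then $J\neq\emptyset$ and so $\tau<N+s$. For a set $I\subset E\setminus J$ of $p+1$ elements we have
\[
p+s\leq\sigma'(\one_I)\leq\tau\sigma(\one_I)\leq\tau\frac{p+1}{r+1},
\]
which proves \eqref{dim}.
\end{proof}

\section{A Wirsing-type inequality and a Schmidt theorem for algebraic points}\label{sWir}

As in Wirsing's proof \cite{Wir}, we evaluate a form in many sets of variables at independently chosen conjugates and take the average. For $\bj\in\{1,\ldots,\delta\}^H$, put $w_{v,\bj}=w_{v,j_1}\otimes\cdots\otimes w_{v,j_H}$.

\begin{lemma}\label{lWir}
Every nonzero $F\in R_u^{\otimes H}$ satisfies
\[
\sum_{v\in S}\frac1{\delta^H}\sum_{\bj}\frac{w_{v,\bj}(F)}{uH}\leq\frac1\delta.
\]
\end{lemma}

\begin{proof}
Take sets of variables $x^{l,j}$ for $1\leq l\leq H$ and $1\leq j\leq\delta$, and let
\[
G=\prod_{\bj}F(x^{1,j_1},\ldots,x^{H,j_H}).
\]
This has degree $u'=u\delta^{H-1}$ in each set, and for each $l$ it is symmetric in $x^{l,1},\ldots,x^{l,\delta}$. It therefore has an image $\overline G\in W_{u'}^{\otimes H}$.

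Each conjugate sequence $P^{(j)}$ is generic. So we can successively choose $H$ terms of our sequence, arbitrarily far out, at which no factor of $G$ vanishes. Hence $\overline G\neq0$.

Fix $v$ and put $\tilde w=w_{v,1}\otimes\cdots\otimes w_{v,\delta}$ on $R_{u'}^{\otimes\delta}$. Expanding each factor of $G$ in adapted bases shows that $\tilde w^{\otimes H}(G)\geq\sum_{\bj}w_{v,\bj}(F)$. On symmetric tensors $w_v\geq\tilde w$, and tensor powers commute with restriction to this subspace. Thus $w_v^{\otimes H}(\overline G)\geq\sum_{\bj}w_{v,\bj}(F)$. By Lemma \ref{lslope} and Theorem \ref{tFW}, the sum of the left-hand sides over $v\in S$ is at most $Hu'$.
\end{proof}

We shall always take $H=\dim R_u$ and $F=\det(f_i(x^l))_{i,l}$, where $f_1,\ldots,f_H$ is a basis of $R_u$, and let $u\to\infty$. Suppose that the $H$ tensor factors are divided into groups of sizes $H_1,H_2,\ldots$, and that the valuations on the factors of the $i$th group are all at least $w_i$. Since $F$ is alternating in each group, \eqref{alt} shows that
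\begin{equation}\label{laplace}
\text{the value of $F$ is at least }\sum_i\Sigma(w_i,H_i).
\end{equation}
By the law of large numbers, all but a proportion $o(1)$ of the tuples $\bj$ take each value $(1/\delta+o(1))H$ times. The remaining tuples may be discarded, as all values are nonnegative. The weights of $w_{v,j}$ are at most $u$, so Lemma \ref{lWir} yields
\begin{equation}\label{wir}
\sum_{v\in S}\sum_{j=1}^\delta\liminf_{u\to\infty}\frac{\Sigma(w_{v,j},H/\delta)}{uH}\leq\frac1\delta.
\end{equation}

Let $a'_{v,j}$ be obtained from $a_{v,j}$ by keeping its $m-n+1$ largest entries and replacing the others by zero.

\begin{proposition}\label{pcodim}
We have $\sum_{v,j}|a_{v,j}-a'_{v,j}|\leq2n\sqrt{\max(\delta,2)}$.
\end{proposition}

\begin{proof}
We may assume $n\geq2$. Fix $w=w_{v,j}$ and number the coordinates so that $w(x_1)\geq w(x_2)\geq\cdots$. Put $b_l=w(x_{m-n+l})$ for $1\leq l\leq n+1$. Then $b_{n+1}=0$ and
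\begin{equation}\label{rest}
|a_{v,j}-a'_{v,j}|=\sum_{l=2}^n(l-1)(b_l-b_{l+1}).
\end{equation}

The coordinates $x_1,\ldots,x_{m-n+l}$ vanish together on a subset of $X$ of dimension at most $n-l$. Following Quang \cite{Qua}, let $z_l$ be a general linear combination of them. Then $w(z_l)\geq b_l$, and by induction on $l$ the forms $z_1,\ldots,z_l$ cut $X$ in codimension $l$. So $R$ is finite over $k[z_1,\ldots,z_{n+1}]$ and contains a free graded submodule of full rank, with homogeneous basis $g_1,\ldots,g_d$ say. Consequently $R_u$ has a basis in which all but $o(H)$ elements are of the form $g_iz^\alpha$, and these have value at least $\langle\alpha,b\rangle$.

As $u\to\infty$, the points $\alpha/u$ equidistribute for the uniform probability measure on the simplex $\{\xi\in\RR_{\geq0}^{n+1}:|\xi|=1\}$. Hence
\[
\liminf_{u\to\infty}\frac{\Sigma(w,H/\delta)}{uH}\geq\inf_\Omega\sum_{l=1}^n(b_l-b_{l+1})\int_\Omega(\xi_1+\cdots+\xi_l)\,d\xi,
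\]
where $\Omega$ runs over the subsets of measure $1/\delta$. The sum $\xi_1+\cdots+\xi_l$ is distributed as the $l$th smallest of $n$ independent uniform points of $[0,1]$. It is therefore at most $t$ with probability at most $\binom nlt^l$, and its integral over $\Omega$ is at least
\[
\int_0^{1/\delta}\binom nl^{-1/l}x^{1/l}\,dx=\frac1\delta\cdot\frac{l}{l+1}\left(\binom nl\delta\right)^{-1/l}.
\]
By \eqref{wir} and \eqref{rest}, the sum in the proposition is at most
\[
\max_{2\leq l\leq n}\frac{l^2-1}{l}\left(\binom nl\delta\right)^{1/l}.
\]
As $\binom nl\leq\frac12(en/l)^l$, this is at most $en\sqrt{\max(\delta,2)/2}$. Finally, $e<2\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgen}]
Let $s=\delta(m-n+1)$. The vector $\sum_ja'_{v,j}$ is bounded by $c_v$ and has at most $s$ nonzero entries. So \eqref{noc} gives
\[
\sum_{v,j}|a'_{v,j}|\leq\int\min(\nu,s)\leq N+s=\delta(2m-n+1).
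\]
With Proposition \ref{pcodim}, every generic sequence of degree $\delta$ satisfies
\[
M\leq\delta(2m-n+1)+2n\sqrt{\max(\delta,2)}.
\]
This bound increases with $\delta$. Hence the points violating the inequality of the theorem contain no generic sequence, and so they are not Zariski dense.
\end{proof}

\section{Schmidt's theorem for algebraic points in the plane}\label{splane}

Now let $X=\PP^2$ and $m=n=2$, so that $N=2\delta$ and $\nu\leq2\delta$. We refine \eqref{wir} by grouping together the conjugates that are near only one line. Put
\[
\rho=\frac{\sqrt\delta-1}{\sqrt\delta+1},\qquad\Lambda=\rho(2\sqrt\delta+1)=\frac{2\delta}{\sqrt\delta+1}-1.
\]

\begin{lemma}\label{lplane}
We have
\[
M+\int\max\left(\Lambda(\nu-\delta),\,-\frac\nu4,\,-\frac\delta{11}\right)\leq3\delta.
\]
\end{lemma}

\begin{proof}
Fix $v$. For each $j$, choose three of the $x_i$ as coordinates on $\PP^2$, including those in the support of $a_{v,j}$. Then $w_{v,j}$ is at least the monomial valuation with weights $a_{v,j}$ in these coordinates, and we replace it by that valuation. For fixed $\bj$, the value of the determinant $F$ is now a minimum of linear functions of $(a_{v,1},\ldots,a_{v,\delta})$. In particular it is superadditive in these vectors.

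Divide $[0,c_{v,i})$ into $\delta$ consecutive half-open intervals whose lengths are the $i$th entries of $a_{v,1},\ldots,a_{v,\delta}$. Let $I_j(t)$ be the set of $i$ for which $t$ lies in the $j$th interval. The sets $I_1(t),\ldots,I_\delta(t)$ are disjoint, each has at most two elements, their union has $\nu_v(t)$ elements, and $a_{v,j}=\int_0^\infty\one_{I_j(t)}\,dt$. By superadditivity it suffices to estimate the value of $F$ for the weights $(\one_{I_j(t)})_j$ and then integrate over $t$.

Suppose that $n_1$ of the sets $I_j(t)$ have one element and $n_2$ have two. Then $\nu=n_1+2n_2$ and $n_1+n_2\leq\delta$. We apply \eqref{laplace} for a typical $\bj$, divide by $uH$, and let $u\to\infty$.

A set with two elements gives the order of vanishing at a point. The proportion of its weights below $xu$ tends to $x^2$, so it contributes $\int_0^{1/\delta}\sqrt x\,dx=\frac23\delta^{-3/2}$.

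The sets with one element form a single group, of relative size $n_1/\delta$. Let $f$ be the product of the $n_1$ corresponding linear forms. Each valuation in the group is at least the order of divisibility by $f$, for which the proportion of weights above $xu$ tends to $(1-n_1x)^2$ when $x\leq1/n_1$. With $y=\sqrt{1-n_1/\delta}$, the contribution of the group, if nonempty, is
\[
\frac1{n_1}\int_0^{n_1/\delta}\left(1-\sqrt{1-x}\right)dx=\frac{n_1-\eta}{3\delta^2},
\]
where
\[
\eta=\frac{n_1y^2}{(1+y)^2}=(\delta-n_1)\frac{1-y}{1+y}=\delta y^2\,\frac{1-y}{1+y}.
\]
Multiplying by $3\delta^2$, we deduce from Lemma \ref{lWir} that
\[
\int(\nu+\gamma)\leq3\delta,\qquad\gamma=2(\sqrt\delta-1)n_2-\eta.
\]

The first expression for $\eta$ gives $\gamma\geq-\nu/4$. The third is largest at $y=(\sqrt5-1)/2$, where it equals $\delta y^5<\delta/11$; so $\gamma\geq-\delta/11$. Since $y\geq1/\sqrt\delta$ unless $n_1=\delta$, the second gives $\eta\leq\rho(\delta-n_1)$. As $n_2\geq\nu-\delta$, we obtain
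\[
\gamma\geq\rho\left(\nu-\delta+2\sqrt\delta\,n_2\right)\geq\Lambda(\nu-\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{pplane}
We have $M\leq c(\delta)$.
\end{proposition}

\begin{proof}
We may assume that $M>3\delta$. By Lemma \ref{lplane}, $\Lambda(M-\delta T)<0$. Hence $\delta\geq2$ and $T>3$. Since $T\leq r+1$, it follows that
\[
3\leq r\leq2\delta.
\]
Put $G(x)=\int\max(\nu-x,0)$, a nonincreasing function of $x$. For given $s$, let $p$ be as in Proposition \ref{pNoc}. Then \eqref{noc} and \eqref{dim} read
\begin{gather}
M\leq2\delta+s+G(p+s),\label{nocG}\\
\Theta(p):=(r+1)(p+s)-(p+1)(2\delta+s)<0\quad\text{unless }p=2\delta.\label{theta}
\end{gather}

\emph{Case I: $\delta=2$.} Take $s=2$. Since $r\geq3$, we have $\Theta(0)\geq0$ and $\Theta(1)\geq0$, so $p\geq2$. As $G(4)=0$, \eqref{nocG} gives $M\leq6$, a contradiction.

\smallskip
\emph{Case II: $3\leq\delta\leq12$.} Here $\Lambda\geq4\delta/11$. Indeed, $\Lambda$ is a concave function of $\delta$, and it exceeds $1.19>12/11$ at $\delta=3$ and $4.37>48/11$ at $\delta=12$. Lemma \ref{lplane} therefore gives $\int\max(\nu-\delta,-\frac14)<0$, that is,
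\[
G\left(\delta-\tfrac14\right)<\frac T4\leq\frac{r+1}4.
\]
Take $s=\delta-(r+1)/4>0$. If $p\geq r/4$, then $p+s\geq\delta-\frac14$ and \eqref{nocG} gives $M<3\delta$. So $p\leq(r-1)/4$, and $\Theta(p)<0$ by \eqref{theta}.

On the other hand, $\Theta(0)=r\left(\delta-\frac{r+1}4\right)-2\delta$ is concave in $r$. It equals $\delta-3$ at $r=3$ and $\delta(\delta-\frac52)$ at $r=2\delta$, so it is nonnegative. Thus $p\geq1$ and $r\geq5$. But then also
\[
\Theta\left(\frac{r-1}4\right)=(r-5)\left(\frac\delta4+\frac{r+1}{16}\right)\geq0.
\]
Since $\Theta$ is an affine function, $\Theta(p)\geq0$, a contradiction.

\smallskip
\emph{Case III: $\delta\geq13$.} Here $\Lambda>4$. Let $x=4\Lambda\delta/(4\Lambda+1)$, the value of $\nu$ at which $\Lambda(\nu-\delta)=-\nu/4$. Lemma \ref{lplane} gives
\[
\tfrac34M+\left(\Lambda+\tfrac14\right)G(x)\leq3\delta.
\]
Take $s=x-1\geq2\delta/3$. Then $\Theta(0)=rs-2\delta\geq0$, so $p\geq1$, and \eqref{nocG} gives $G(x)\geq M-2\delta-x+1$. Substituting this, we find
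\[
M\leq3\delta+\frac{\delta}{2(\Lambda+1)}-\frac{\Lambda+\frac14}{\Lambda+1}\leq3\delta+\frac{\sqrt\delta+1}4-\frac34=c(\delta).\qedhere
\]
\end{proof}

To identify the exceptional set we use the following case of \cite[Th.~6.1]{Lev}.

\begin{theorem}[Levin]\label{tcurve}
Let $D$ be a sum of lines in general position in $\PP^2$, let $C$ be an irreducible curve that is not a line, and let $\epsilon>0$. Then $m_{D,S}(P)<(3\delta+\epsilon)h(P)+O(1)$ for all $P\in C(\kbar)$ outside $D$ with $[k(P):k]\leq\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tplane}]
Let $D=\sum L_i$. As $c(\delta)$ is increasing, Proposition \ref{pplane} shows that the points violating the inequality lie on finitely many irreducible curves. After enlarging $k$, we may take these to be defined over $k$. By Theorem \ref{tcurve} and Northcott's theorem, a curve that is not a line contains only finitely many of the points.

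On a line not contained in $Z$, the divisor $D$ restricts to the sum of a reduced divisor and an effective divisor of degree at most $\delta$. Theorem \ref{tWir} then gives $m_{D,S}(P)\leq(3\delta+\epsilon/2)h(P)+O(1)$ on that line. So it too contains only finitely many of the points.
\end{proof}

\section{Conjectures}\label{scon}

We first show that $3\delta$ cannot be lowered in any degree. The use of a conic follows \cite[Ex.~7.2]{Lev}, which concerns $\delta=2$.

\begin{example}\label{exsharp}
Let $C\subset\PP^2$ be a conic isomorphic to $\PP^1$ over $k$, and let $Q_1,\ldots,Q_{2\delta}$ be general points of $C(k)$. The $2\delta$ tangents at the $Q_i$ and the $\delta$ chords $Q_{2i-1}Q_{2i}$ are in general position. Their sum $D$ has degree $3\delta$ and meets $C$ only at the $Q_i$.

Let $\phi$ be a function on $C$ with divisor $\sum_{i=1}^\delta(Q_{2i-1}-Q_{2i})$. Suppose that $S$ contains the archimedean places and that $|S|\geq2$. The infinitely many $P\in C(\kbar)$ for which $\phi(P)$ is an $S$-unit of $k$ have degree at most $\delta$, and they form an $S$-integral set with respect to $D$. Hence they satisfy $m_{D,S}(P)=3\delta h(P)+O(1)$. No finite union of lines contains them.
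\end{example}

The term of order $\sqrt\delta$ in our theorems comes entirely from conjugates that approach subvarieties of codimension at least two. We have removed it only for lines in the plane and $\delta\leq12$, but we expect that it is never needed.

\begin{conjecture}
Theorem \ref{tgen} holds with the constant $\delta(2m-n+1)$.
\end{conjecture}

By the last step of Section \ref{splane}, this would give Levin's constant $3\delta$ in the remaining degrees $\delta\geq13$. For hyperplanes in general position and an arbitrary proper closed exceptional set, Vojta's conjecture predicts the still smaller constant $2\delta+n-1$ \cite[Conj.~7.1]{Lev}. Our results do not reach that bound for any $n,\delta\geq2$.

\end{document}
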